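\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sd}{\mathsf d}
\newcommand{\sv}{\mathsf v}
\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\mon}{\mathrm{mon}}
\numberwithin{equation}{section}

\begin{document}

\title[Monotone chains in monoids of ideals]{Monotone chains of factorizations in monoids of ideals: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ideals of a weakly Krull Mori domain may factor into irreducible ideals in many ways. Under natural algebraic hypotheses, Geroldinger and Reinhart proved that the monoid of $v$-invertible $v$-ideals has finite monotone catenary degree and finite weak successive distance, and they described its sets of lengths and their unions. We give a short proof of their theorem, and of its companion for monoids of $r$-ideals, under the original hypotheses. The arithmetical part rests only on Dickson's Lemma and, for the companion theorem, on R\'edei's Theorem.
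\end{abstract}

\maketitle

\section{Introduction}\label{1}

Outside of Dedekind domains, an ideal can have several factorizations into irreducible ideals, and factorization theory asks how these are related. A monoid has finite catenary degree if any two factorizations of an element can be transformed into each other in steps that replace a bounded number of atoms. It has finite monotone catenary degree if, in addition, the steps can be arranged so that the number of factors changes in one direction only.

The monotone version is due to Foroutan \cite{Fo06}, who proved its finiteness for cancellative finitely generated monoids and for Krull monoids with finite class group. Hassler \cite{Ha09} proved it for strongly ring-like monoids of rank at most two, a class modelled on one-dimensional local domains. He also constructed such domains of rank three with infinite monotone catenary degree. Geroldinger and Reinhart \cite{GR19} passed from local monoids to monoids of ideals. Their main theorem \cite[Theorem 5.13]{GR19} concerns the monoid $\mathcal I_v^*(H)$ of $v$-invertible $v$-ideals of a weakly Krull monoid $H$, and a companion result \cite[Theorem 4.15]{GR19} concerns the possibly non-cancellative monoid $\mathcal I_r(R)$ of nonzero $r$-ideals of a domain $R$. We reprove both in full.

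Section \ref{3} contains the semigroup theoretical tools, and in Section \ref{4} they are applied to $\mathcal I_r(R)$ (Theorem \ref{4.2}). The nested inductions on chains of ideals in \cite[Theorem 3.1]{GR19} (see \cite[Theorem 3.1]{GZ20} for a later variant) are replaced by an application of R\'edei's Theorem to the congruence ``same product and same length''. For cancellative monoids, the use of presentations goes back to \cite{CGLPR06}, and treating the length as an additional coordinate is known from \cite{GOS13}.

In Section \ref{5} we study $\mathcal I_v^*(H)$, which is a direct product of a free abelian monoid and finitely many strongly ring-like monoids. The difficulty lies in the factors of rank two. In \cite{GR19}, lengths far from the maximum are handled by \cite[Theorem 4.14]{Ha09}, and lengths near the maximum by an induction based on \cite[Lemmas 5.1 and 5.2]{Ha09}. The two ranges are joined by means of the Structure Theorem for Sets of Lengths, and factorizations of equal length are handled by \cite[Theorem 5.3]{Ha09}. We use none of these results. Instead, we cut atoms down to a finite set and regard the primes that were cut off as letters of length zero. A relation then splits into bounded pieces. These can be carried out one after another, provided that one of the two factorizations has atoms large enough to take the primes back (Lemma \ref{5.3}). If neither has, we write down a third factorization that does (Lemma \ref{5.4}). The same construction shows that sets of lengths are periodic, so the Structure Theorem for Sets of Lengths comes out as a by-product. The main result is Theorem \ref{5.6}.

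Some ingredients are taken over from earlier work, although we prove them here. Lemma \ref{5.2} is due to Hassler \cite[Proposition 4.4]{Ha09}. Moving primes between atoms, and comparing valuations with lengths, occur in \cite[Lemma 5.11]{GR19}, which builds on \cite[Section 5]{Ha09}. Proposition \ref{3.6} condenses the idea of \cite[Theorem 3.8]{GR19}, namely to trade length between two direct factors. Our treatment of unions of sets of lengths follows \cite{GG09,FGKT17}.

\section{Background on factorizations}\label{2}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]$ for the set of integers $x$ with $a\le x\le b$. Two distinct elements of a set $L\subset\Z$ are {\it adjacent} if no element of $L$ lies strictly between them.

\medskip\noindent{\bf Monoids and factorizations.}
A {\it monoid} is a commutative semigroup $S$ with identity in which $a=au$ forces $u$ to lie in the unit group $S^\times$. It is {\it reduced} if $S^\times=\{1\}$, and $S_\red=S/S^\times$. If $S$ is cancellative, then $\mathsf q(S)$ is its quotient group and $\widehat S$ its complete integral closure. The free abelian monoid on a set $P$ is $\mathcal F(P)$, and $|z|$ is the number of letters of $z\in\mathcal F(P)$.

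For the rest of this section and in Section \ref{3}, $S$ is a reduced monoid which is {\it atomic}, that is, generated by its set of atoms $\mathcal A(S)$. Let $\pi\colon\sZ(S)=\mathcal F(\mathcal A(S))\to S$ be the product map. For $a\in S$ put
\[
\sZ(a)=\pi^{-1}(a),\qquad \sZ_k(a)=\{z\in\sZ(a): |z|=k\},\qquad \sL(a)=\{|z|: z\in\sZ(a)\}.
\]
The {\it set of distances} $\Delta(S)$ consists of all $\ell-k$ with $k<\ell$ adjacent in some $\sL(a)$. The formula $\sd(x,y)=\max\{|x|,|y|\}-|\gcd(x,y)|$ defines a metric on all of $\sZ(S)$, and
\[
\bigl||x|-|y|\bigr|\le\sd(x,y)\le\max\{|x|,|y|\},\qquad \sd(xx',yy')\le\sd(x,y)+\sd(x',y').
\]
The distance between two sets of factorizations is the least distance between their members.

\medskip\noindent{\bf Chains of factorizations.}
An {\it $N$-chain} is a finite sequence in some $\sZ(a)$ whose consecutive terms have distance at most $N$. We write $x\approx_N y$ if $x$ and $y$ are joined by an $N$-chain whose terms all have the same length. This is an equivalence relation. Each of the following invariants is the least $N\in\N_0\cup\{\infty\}$ for which the stated condition holds for all $a\in S$.
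\begin{itemize}
\item The {\it catenary degree} $\mathsf c(S)$: any $x,y\in\sZ(a)$ are joined by an $N$-chain.
\item The {\it monotone catenary degree} $\mathsf c_\mon(S)$: any $x,y\in\sZ(a)$ are joined by an $N$-chain whose sequence of lengths is monotone.
\item The {\it equal catenary degree} $\mathsf c_\eq(S)$: we have $x\approx_Ny$ for all $x,y\in\sZ(a)$ with $|x|=|y|$.
\item The {\it successive distance} $\delta(S)$: we have $\sd(\{x\},\sZ_\ell(a))\le N$ whenever $x\in\sZ(a)$ and $|x|,\ell$ are adjacent in $\sL(a)$.
\item The {\it weak successive distance} $\delta_w(S)$: we have $\sd(\sZ_k(a),\sZ_\ell(a))\le N|k-\ell|$ for all $k,\ell\in\sL(a)$.
\end{itemize}
By passing through the sets $\sZ_k(a)$ in increasing order of $k$, we see that
\begin{equation}\label{eq:mon}
\mathsf c_\mon(S)\le\max\{\mathsf c_\eq(S),N\}
\end{equation}
provided that $\sd(\sZ_k(a),\sZ_\ell(a))\le N$ for all $a\in S$ and all adjacent $k,\ell\in\sL(a)$.

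\medskip\noindent{\bf Sets of lengths and their unions.}
A finite set $L\subset\Z$ is an {\it almost arithmetical multiprogression} (AAMP) with difference $d\in\N$ and bound $M$ if there are $y\le y'$ in $L$ with
\[
L\subset[y-M,y'+M]\quad\text{and}\quad L\cap[y,y']=(L+d\Z)\cap[y,y'].
\]
This is the usual notion, with period $(L-y+d\Z)\cap[0,d]$. The {\it Structure Theorem for Sets of Lengths} holds for $S$ if all $\sL(a)$ are AAMPs with a common bound and with differences from a fixed finite set.

For $k\in\N$, let $\cU_k=\cU_k(S)$ be the union of all $\sL(a)$ containing $k$, with $\cU_k=\{k\}$ if $S=\{1\}$. Put $\rho_k=\rho_k(S)=\sup\cU_k$. The {\it Structure Theorem for Unions} holds for $S$ if there are $d,M\in\N$ such that, for every large $k$, some nonempty finite or infinite arithmetical progression $Q$ with difference $d$ satisfies
\[
Q\subset\cU_k\subset(Q+d\Z)\cap[\min Q-M,\sup Q+M].
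\]

\medskip\noindent{\bf Two classical finiteness theorems.}
Let $W$ be a finitely generated free abelian monoid. {\it Dickson's Lemma} \cite[Theorem 1.5.3]{GHK06} says that each subset of $W$ has finitely many minimal elements with respect to divisibility. {\it R\'edei's Theorem} \cite{Re65} says that each congruence on $W$ is generated by finitely many pairs $(x_j,y_j)$. Thus congruent elements are connected by a sequence of replacements $x_jz\leftrightarrow y_jz$ with $z\in W$.

\section{Finitely generated monoids and direct products}\label{3}

We begin with a form of Gordan's Lemma.

\begin{lemma}\label{3.1}
Let $W$ be a finitely generated free abelian monoid, $\Gamma$ an abelian group, and let $\varphi\colon W\to\Gamma$ and $\lambda\colon W\to(\N_0,+)$ be homomorphisms. There is $B\in\N$ such that any $X,Y\in W$ with $\varphi(X)=\varphi(Y)$ and $\lambda(X)\le\lambda(Y)$ can be written as $X=X_1\cdots X_m$ and $Y=Y_1\cdots Y_m$, where
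\[
\varphi(X_j)=\varphi(Y_j)\quad\text{and}\quad\lambda(X_j)\le\lambda(Y_j)\le B\quad\text{for all }j\in[1,m].
\]
In particular, $\lambda(X_j)\ne\lambda(Y_j)$ for at most $\lambda(Y)-\lambda(X)$ indices $j$.
\end{lemma}

\begin{proof}
The triples $(X,Y,t)\in W\times W\times\N_0$ with $\varphi(X)=\varphi(Y)$ and $\lambda(Y)=\lambda(X)+t$ form a monoid $E$. If one element of $E$ divides another in $W\times W\times\N_0$, then the quotient lies in $E$. Hence $E$ is generated by its minimal nontrivial elements, and these are finite in number by Dickson's Lemma.
\end{proof}

The next lemma is a special case of \cite[Theorem 2.2]{FGKT17} (see also \cite[Theorem 4.2]{GG09}). It is needed only for the statements on unions.

\begin{lemma}\label{3.2}
Let $\Delta(S)$ be finite. Suppose that some $\rho_k$ is infinite, or that $(\rho_k-\rho k)_{k\in\N}$ is bounded for some real $\rho$. Then the Structure Theorem for Unions holds for $S$.
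\end{lemma}

\begin{proof}
Let $\Delta(S)\subset[1,M]$ with $M\in\N$. Then adjacent elements of each $\cU_k$ differ by at most $M$. We have $k\in\cU_k$ and $\cU_k+\cU_j\subset\cU_{k+j}$, and $\ell\in\cU_k$ implies $k\in\cU_\ell$. So the sets $\cU_k-k$ increase with $k$, and their union is a group $d\Z$. We may assume that $d>0$. Fix $j$ with $d\Z\cap[0,M]\subset\cU_j-j$. Then, for all $k$,
\[
(k+j+d\Z)\cap[\min\cU_k+j,\rho_k+j]\subset\cU_k+\cU_j\subset\cU_{k+j}\subset k+j+d\Z.
\]
By hypothesis, either $\rho_k=\infty$ for all large $k$, or $\rho_{k+j}-\rho_k$ is bounded. It remains to show that $\min\cU_k\le\ell+M$, where $\ell=\min\cU_{k+j}$. This is clear if $\ell\ge k$. Otherwise, a set $\sL(a)$ containing $\ell$ and $k+j$ contains $k-t$ for some $t\in[0,M]$, and multiplying $a$ by $t$ atoms gives $\ell+t\in\cU_k$.
\end{proof}

In the following proof, the bound on $\delta$ is obtained as in \cite[Theorem 3.1]{GR19}. For the growth of $\rho_k$, compare \cite[Proposition 3.4]{FGKT17}.

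\begin{theorem}\label{3.3}
Let $S=\mathcal F(P)\times T$, where $T$ is a reduced atomic monoid with finitely many atoms. Then $\Delta(S)$, $\delta(S)$ and $\mathsf c_\mon(S)$ are finite, and the Structure Theorem for Unions holds for $S$.
\end{theorem}

\begin{proof}
We may assume that $T$ has an atom $u$. For $f\in\mathcal F(P)$ and $a\in T$ we have $\sZ(fa)=f\sZ(a)$ and $\sL(fa)\subset\sL(u^{|f|}a)$. Hence all invariants in question agree for $S$ and $T$, and we may assume that $S=T$.

1. Apply R\'edei's Theorem to the two congruences on $\sZ(T)$ given by
\[
\pi(x)=\pi(y)\qquad\text{and by}\qquad(\pi(x),|x|)=(\pi(y),|y|).
\]
The first shows that $\mathsf c(T)$, and hence $\Delta(T)$, is finite. The second shows that $\mathsf c_\eq(T)$ is finite.

2. Let $d\in\Z$ with $|d|\in\Delta(T)$. The set $\{x\in\sZ(T): |x|+d\in\sL(\pi(x))\}$ has finitely many minimal elements $x_j$. For each of them choose $y_j\in\sZ(\pi(x_j))$ of length $|x_j|+d$. Every $x$ in the set has the form $x_jz$, and then $y_jz$ is a factorization of $\pi(x)$ of length $|x|+d$ with $\sd(x,y_jz)=\sd(x_j,y_j)$. Thus $\delta(T)<\infty$, and $\mathsf c_\mon(T)<\infty$ by \eqref{eq:mon}.

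3. Let $\varphi$ be the canonical map from $\sZ(T)$ to the Grothendieck group of $T$. Thus $\varphi(x)=\varphi(y)$ if and only if $\pi(xz)=\pi(yz)$ for some $z$. In particular, $\varphi(1)=\varphi(y)$ forces $y=1$. Take $B$ from Lemma \ref{3.1} with $\lambda=|\cdot|$. Among the finitely many pairs with $\varphi(x)=\varphi(y)$ and $1\le|x|\le|y|\le B$, choose one for which $\rho=|y|/|x|$ is maximal. Lemma \ref{3.1} gives $\rho_k\le\rho k$. Fix $z$ with $\pi(xz)=\pi(yz)$. By induction, $\pi(x^nz)=\pi(y^nz)$ for all $n$. For $k\ge|z|$, take $n$ maximal with $|x^nz|\le k$ and multiply both sides by $u^{k-|x^nz|}$. This gives $\rho_k\ge n|y|\ge\rho(k-|xz|)$, so Lemma \ref{3.2} applies.
\end{proof}

Finiteness of the monotone catenary degree need not survive direct products \cite[Example 3.3]{GR19}. We work with a stronger pair of properties that does.

\begin{definition}\label{3.4}
Factorizations $x,y\in\sZ(a)$ are {\it $N$-linked} if there are $x',y'\in\sZ(a)$ with
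\[
x\approx_Nx',\qquad y\approx_Ny',\qquad\sd(x',y')\le N\bigl(1+\bigl||x|-|y|\bigr|\bigr).
\]
We consider the following properties of $S$.
\begin{itemize}
\item[(L)] There is $N\in\N$ such that any two factorizations of any element are $N$-linked.
\item[(P)] All sets of lengths are finite, and there are $e,M\in\N$ with $e\le M$ such that, for all $a\in S$ and $k,\ell\in\sL(a)$ with $\ell-k\ge M$, we have $k+e\in\sL(a)$ and $\ell-e\in\sL(a)$.
\end{itemize}
\end{definition}

If $x,y$ are $N$-linked and $|x|=|y|$, then $x\approx_Ny$. If $x\approx_Nz$ and $z,y$ are $N$-linked, then so are $x,y$. If (P) holds with $(e,M)$, then by iteration it holds with $(te,M')$ for all $t\in\N$ and all $M'\ge M+te$.

\begin{lemma}\label{3.5}
If $S$ satisfies {\rm (L)} and {\rm (P)}, then $\Delta(S)$, $\delta_w(S)$ and $\mathsf c_\mon(S)$ are finite, and the Structure Theorem for Sets of Lengths holds for $S$.
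\end{lemma}

\begin{proof}
Property (P) gives $\Delta(S)\subset[1,M]$. Property (L) gives $\mathsf c_\eq(S)\le N$ and $\delta_w(S)\le2N$, and then $\mathsf c_\mon(S)\le N(1+M)$ by \eqref{eq:mon}.

Let $L=\sL(a)$ and $I=[\min L+M,\max L-M]$. By (P), we can move upwards within $L$ in steps of $e$ as long as we are at most $\max L-M$, and downwards as long as we are at least $\min L+M$. Hence $L\cap I=(L+e\Z)\cap I$. Let $y$ and $y'$ be the least and the greatest element of $L\cap I$, or $y=y'=\min L$ if $L\cap I=\emptyset$. As adjacent elements of $L$ differ by at most $M$, we have $L\subset[y-3M,y'+3M]$. So $L$ is an AAMP with difference $e$ and bound $3M$.
\end{proof}

\begin{proposition}\label{3.6}
If the reduced atomic monoids $S_1,\ldots,S_n$ satisfy {\rm (L)} and {\rm (P)}, then so does $S_1\times\cdots\times S_n$.
\end{proposition}

\begin{proof}
Choose $N,e,M$ valid for all factors. Let $x=x_1\cdots x_n$ and $y=y_1\cdots y_n$ be factorizations of $a=a_1\cdots a_n$, where $a_i\in S_i$ and $x_i,y_i\in\sZ(a_i)$. Put $d_i=|y_i|-|x_i|$. If $|y|-|x|\ge nM$, then some $d_i\ge M$. Thus (P) holds for the product with $(e,nM)$.

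We show that $x$ and $y$ are $4nMN$-linked. Suppose that $d_i\ge M$ and $d_j\le-M$ for some $i,j$. By (P), there are $z_i\in\sZ(a_i)$ and $z_j\in\sZ(a_j)$ with $|z_i|=|x_i|+e$ and $|z_j|=|x_j|-e$. Let $z$ arise from $x$ on replacing $x_ix_j$ by $z_iz_j$. Then $|z|=|x|$, and linking $x_i$ with $z_i$ and $x_j$ with $z_j$ shows that $x\approx_{2N(1+e)}z$. So we may replace $x$ by $z$, which lowers $\sum_\nu|d_\nu|$ by $2e$.

After finitely many such replacements, either all $d_\nu<M$ or all $d_\nu>-M$. In both cases $\sum_\nu|d_\nu|\le\bigl||x|-|y|\bigr|+2nM$. Linking $x_\nu$ with $y_\nu$ for every $\nu$ now gives $x'\approx_Nx$ and $y'\approx_Ny$ with $\sd(x',y')\le N\bigl(n+2nM+\bigl||x|-|y|\bigr|\bigr)$.
\end{proof}

\section{Monoids of $r$-ideals}\label{4}

For ideal systems we refer to \cite{HK98}. Let $R$ be a domain, $\widehat R$ its complete integral closure, and $\mathfrak X(R)$ its set of height-one primes. Let $r$ be an ideal system on $R$; as in \cite{GR19}, all $r$-ideals are assumed to be ring ideals. The nonzero $r$-ideals form a reduced semigroup $\mathcal I_r(R)$ under $I\cdot_rJ=(IJ)_r$. Recall that principal ideals are $r$-ideals, that $(cX)_r=cX_r$, and that $(XY)_r=(X_rY)_r$. If $R$ is {\it $r$-Noetherian}, that is, if the $r$-ideals satisfy the ascending chain condition, then each $r$-ideal equals $E_r$ for a finite set $E$.

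We first give a direct proof of the decomposition found in \cite[Theorem 4.8]{GR19}.

\begin{proposition}\label{4.1}
Let $R$ be $r$-Noetherian with $r\text{-}\max(R)=\mathfrak X(R)$. Put $\mathfrak f=(R:\widehat R)$ and $P=\{\fp\in\mathfrak X(R):\fp\not\supset\mathfrak f\}$. Then $\mathcal I_r(R)$ is an atomic monoid, and $\mathcal I_r(R)\cong\mathcal F(P)\times T$, where $T$ is generated by the atoms $I$ with $\sqrt I\supset\mathfrak f$.
\end{proposition}

\begin{proof}
Let $\fp\in\mathfrak X(R)$ and $0\ne x\in\fp$. Write $\fp=E_r$ with $E$ finite. As $R_\fp$ is one-dimensional, there are $n\in\N$ and $s\in R\setminus\fp$ with $sE^n\subset xR$, and therefore
\begin{equation}\label{eq:power}
s(\fp^n)_r\subset xR.
\end{equation}

Suppose that $I=I\cdot_rJ$ with $J\ne R$. Choose $\fp\in\mathfrak X(R)$ containing $J$, and $0\ne x\in I$. Then $x\in(\fp^n)_r$ for all $n$. Applying \eqref{eq:power} to $x^2$, we get $sx\in x^2R$ and hence $s\in\fp$, a contradiction. So $\mathcal I_r(R)$ is a monoid. In particular, a product of two proper $r$-ideals is strictly contained in both, and the ascending chain condition shows that $\mathcal I_r(R)$ is atomic.

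Let $\fp\in P$, $c\in\mathfrak f\setminus\fp$, and $\fp^{-1}=(R:\fp)$. Suppose that $\fp\fp^{-1}\subset\fp$. Then $\fp^{-1}\subset\widehat R$, so $c\fp^{-1}\subset R$. Hence, for $t$ in the quotient field and $m\ge1$, the inclusion $t\fp^m\subset R$ implies $ct\fp^{m-1}\subset R$. Starting from \eqref{eq:power} with $t=s/x$, we arrive at $c^ns\in xR\subset\fp$, a contradiction. Since $\fp$ is $r$-maximal, it follows that $(\fp\fp^{-1})_r=R$. Thus $\fp$ is cancellable in $\mathcal I_r(R)$, and it divides exactly the $r$-ideals that it contains. In particular, it is a prime element and an atom.

Finally, let $I$ be an atom and suppose that there is $c\in\mathfrak f\setminus\sqrt I$. An $r$-ideal $\fp\supset I$ which is maximal among those avoiding all powers of $c$ is prime. It lies in an $r$-maximal ideal, so it has height one and belongs to $P$. Hence $\fp$ divides $I$, and $I=\fp$. So $P$ and $T$ generate $\mathcal I_r(R)$. The product is direct because the elements of $P$ are cancellable primes dividing no other atom.
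\end{proof}

\begin{theorem}[{\cite[Theorem 4.15]{GR19}}]\label{4.2}
Let $R$ be an $r$-Noetherian domain with $r\text{-}\max(R)=\mathfrak X(R)$ and $(R:\widehat R)\ne\{0\}$. Assume that only finitely many atoms $I$ of $\mathcal I_r(R)$ satisfy $\sqrt I\supset(R:\widehat R)$.
\begin{enumerate}
\item The monotone catenary degree, the successive distance, the catenary degree and the set of distances of $\mathcal I_r(R)$ are finite.
\item The Structure Theorem for Unions holds for $\mathcal I_r(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Proposition \ref{4.1} with Theorem \ref{3.3}.
\end{proof}

\section{Monoids of $v$-invertible $v$-ideals}\label{5}

All monoids in this section are cancellative. We treat the local factors first. The following notion is Hassler's (\cite{Ha09}; see \cite[Definition 5.4]{GR19}).

\begin{definition}\label{5.1}
A monoid $D$ is {\it strongly ring-like of rank $s\in\N$} if it is a submonoid of a factorial monoid $F=F^\times\times\mathcal F(\{p_1,\ldots,p_s\})$ such that the following conditions hold for some $\alpha\in\N$. Here $\sv_i$ denotes the exponent of $p_i$.
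\begin{itemize}
\item[(R1)] $D\setminus D^\times\subset p_1\cdots p_sF$ and $(p_1\cdots p_s)^\alpha F\subset D$.
\item[(R2)] If $a\in F$ and $\sv_i(a)\ge\alpha$, then $a\in D$ if and only if $p_ia\in D$.
\item[(R3)] The group $F^\times/D^\times$ is finite.
\item[(R4)] There is $q\in D\setminus D^\times$ with $\sv_i(q)\le\sv_i(a)$ for all $a\in D\setminus D^\times$ and all $i$.
\end{itemize}
\end{definition}

Condition (R1) says that $D$ is finitely primary, and it implies $F=\widehat D$. All four conditions pass to $D_\red\subset F/D^\times$.

{\it Up to and including Proposition \ref{5.5}, let $D$ be reduced and strongly ring-like of rank $s\le2$.} Then $F^\times$ is finite. Put $\mu_i=\sv_i(q)\ge1$. A product of $k$ non-units has $\sv_i\ge k\mu_i$. Hence $q$ is an atom, $D$ is atomic, and its sets of lengths are finite. We call an atom $u$ {\it $i$-large} if $\sv_i(u)\ge2\alpha$.

\begin{lemma}\label{5.2}
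Let $u\in F$ with $\sv_i(u)\ge2\alpha$. Then $u\in\mathcal A(D)$ if and only if $p_iu\in\mathcal A(D)$.
\end{lemma}

\begin{proof}
By (R2), $u\in D$ if and only if $p_iu\in D$. Let $b,c\in D\setminus\{1\}$ with $\sv_i(b)\ge\sv_i(c)$. If $u=bc$, then $\sv_i(b)\ge\alpha$ and $p_iu=(p_ib)c$. If $p_iu=bc$, then $\sv_i(b)>\alpha$ and $u=(p_i^{-1}b)c$. In both cases the new factor lies in $D\setminus\{1\}$ by (R2).
\end{proof}

Let $\beta\ge2\alpha$ be an integer and $x,y\in\sZ(a)$. We say that $y$ {\it $\beta$-covers} $x$ if $y$ contains an $i$-large atom for every $i$ such that $x$ contains an atom with $\sv_i>\beta$.

\begin{lemma}\label{5.3}
For each $\beta\ge2\alpha$ there is $N\in\N$ such that, for all $a\in D$, two factorizations $x,y\in\sZ(a)$ are $N$-linked whenever $y$ $\beta$-covers $x$.
\end{lemma}

\begin{proof}
Let $A$ be the finite set of atoms $u$ with $\sv_i(u)\le\beta$ for all $i$. Let $B$ be the constant of Lemma \ref{3.1} for
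\[
W=\mathcal F(A)\times\mathcal F(\{p_1,\ldots,p_s\}),\qquad\varphi(w,c)=\pi(w)c\in\mathsf q(F),\qquad\lambda(w,c)=|w|.
\]
Call $U=(w,c)\in W$ {\it admissible} if $w$ contains an $i$-large atom whenever $p_i$ divides $c$. In that case we can multiply each copy of each $p_i$ in $c$ into one of the $i$-large atoms of $w$. By Lemma \ref{5.2}, the result is a factorization of $\varphi(U)$ of length $\lambda(U)$, which we call a {\it realization} of $U$. Moving a single prime changes at most two atoms, so any two realizations of $U$ are related by $\approx_2$. For each $i$ we may put all copies of $p_i$ into the same atom, and in this way we fix a realization $U^*$ with $\sd(w,U^*)\le2$.

In every atom of $x$ and of $y$, lower each exponent exceeding $\beta$ to $\beta$, and collect the removed primes in the second coordinate. By Lemma \ref{5.2}, this exhibits $x$ and $y$ as realizations of admissible elements $X,Y\in W$. An $i$-large atom stays $i$-large in the process. Since $y$ $\beta$-covers $x$,
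\begin{equation}\label{eq:cover}
\text{$Y$ contains an $i$-large atom whenever $p_i$ occurs in $X$ or in $Y$.}
\end{equation}

Apply Lemma \ref{3.1} to $(X,Y)$ or to $(Y,X)$, and write $X=X_1\cdots X_m$ and $Y=Y_1\cdots Y_m$ accordingly. Mark every index $j$ with $\lambda(X_j)\ne\lambda(Y_j)$. For each $i$ such that $Y$ contains an $i$-large atom, also mark one index $j$ such that $Y_j$ contains one. Renumber so that the marked indices are $1,\ldots,t$. Then $t\le\bigl||x|-|y|\bigr|+2$. Put
\[
U_h=Y_1\cdots Y_hX_{h+1}\cdots X_m\qquad\text{for }h\in[t,m].
\]
We have $\varphi(U_h)=a$ and $\lambda(U_h)=|y|$, and $U_h$ is admissible by \eqref{eq:cover}. Replacing one $X_j$ by $Y_j$ moves the first coordinate by a distance of at most $B$. Hence
\[
\sd(X^*,U_t^*)\le tB+4\quad\text{and}\quad\sd(U_h^*,U_{h+1}^*)\le B+4\quad\text{for }h\in[t,m-1].
\]
Since $x\approx_2X^*$ and $U_t^*\approx_{B+4}U_m^*=Y^*\approx_2y$, the assertion holds with $N=2B+4$.
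\end{proof}

Next we construct factorizations that cover all others.

\begin{lemma}\label{5.4}
Let $s=2$. There is $e\in\N$ with the following property. If $a\in D$, $k\in\sL(a)$, and $m$ is an integer with
\[
m\equiv k\pmod e,\qquad m\ge e,\qquad\sv_i(a)\ge m\mu_i+e\quad\text{for }i=1,2,
\]
then some factorization in $\sZ_m(a)$ contains both a $1$-large and a $2$-large atom.
\end{lemma}

\begin{proof}
A factorization of $p_1^{2\alpha^2}p_2^\alpha\in D$ has at most $\alpha$ atoms, so it contains a $1$-large atom $b_1$. Likewise there is a $2$-large atom $b_2$. Let $g=|F^\times|$, let $\varepsilon\colon F\to F^\times$ be the projection, and consider the homomorphism
\[
\theta\colon\sZ(D)\to F^\times\times\Z/g\Z,\qquad z\mapsto\bigl(\varepsilon(\pi(z)),\,|z|+g\Z\bigr).
\]
For each of the finitely many values $\gamma$ of $\theta$, fix a preimage $w_\gamma$. After multiplying by $(b_1b_2)^g$, we may assume that $b_1b_2$ divides $w_\gamma$. Let $e$ be a multiple of $g$ which exceeds all $|w_\gamma|$ and all $\sv_i(\pi(w_\gamma))$.

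Given $a,k,m$, choose $x\in\sZ_k(a)$, and put $\gamma=\theta(x)$ and $w=w_\gamma q^{m-|w_\gamma|}$. The exponent of $q$ is a nonnegative multiple of $g$, so $|w|=m$ and $\varepsilon(\pi(w))=\varepsilon(a)$. Moreover, $\sv_i(\pi(w))\le e+m\mu_i\le\sv_i(a)$. Thus $a=\pi(w)p_1^{t_1}p_2^{t_2}$ with $t_1,t_2\in\N_0$. Now replace the atoms $b_1,b_2$ in $w$ by $p_1^{t_1}b_1$ and $p_2^{t_2}b_2$, which are atoms by Lemma \ref{5.2}.
\end{proof}

\begin{proposition}\label{5.5}
The monoid $D$ satisfies {\rm (L)} and {\rm (P)}. If $s=1$, then $\mathcal A(D)$ is finite, and if $s=2$, then some $\rho_k(D)$ is infinite.
\end{proposition}

\begin{proof}
CASE 1: $s=1$.

By (R1), an element with $\sv_1\ge2\alpha$ is the product of $p_1^\alpha$ and another non-unit of $D$. So all atoms have $\sv_1<2\alpha$. Hence $\mathcal A(D)$ is finite, the covering condition is vacuous, and Lemma \ref{5.3} gives (L).

Take $B$ from Lemma \ref{3.1} for $W=\sZ(D)$, $\varphi=\pi$ and $\lambda=|\cdot|$, and put $e=B!$. Let $x,y\in\sZ(a)$ with $|y|-|x|\ge Be$, and split them into pairs $(x_j,y_j)$ as in that lemma. The numbers $|y_j|-|x_j|$ lie in $[0,B]$ and have sum at least $Be$, so some value $d\in[1,B]$ occurs at least $e/d$ times. Interchanging $x_j$ and $y_j$ for $e/d$ such indices yields factorizations of $a$ of lengths $|x|+e$ and $|y|-e$. This proves (P).

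\smallskip\noindent
CASE 2: $s=2$.

Take $e$ from Lemma \ref{5.4}. Let $k,\ell\in\sL(a)$ with $\ell-k\ge2e$, and let $m\in\{k+e,\ell-e\}$. Then $e\le m\le\ell-e$, so $\sv_i(a)\ge\ell\mu_i\ge m\mu_i+e$, and Lemma \ref{5.4} gives $m\in\sL(a)$. This proves (P). The same lemma gives $e\in\sL(q^{te})$ for all $t\ge2$, so $\rho_e(D)=\infty$.

Put $\beta=2\alpha+e+\mu_1+\mu_2$, and take $N\ge e$ as in Lemma \ref{5.3}. We show that any $x,y\in\sZ(a)$ are $N$-linked. Let $k=|x|\le|y|$. If $k<e$, then $\sd(x,y)\le|y|\le e(1+|y|-k)$. If one of $x,y$ $\beta$-covers the other, then Lemma \ref{5.3} applies.

So let $k\ge e$, and suppose that neither $\beta$-covers the other. Then there is $i$ such that $x$ contains an atom with $\sv_i>\beta$ while $y$ contains no $i$-large atom, and there is $j$ such that $y$ contains an atom with $\sv_j>\beta$. Necessarily $i\ne j$, and hence $\{i,j\}=\{1,2\}$. This is the essential use of the bound on the rank. Since $x$ and $y$ both have at least $k$ atoms, we obtain
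\[
\sv_\nu(a)>\beta+(k-1)\mu_\nu\ge k\mu_\nu+e\qquad\text{for }\nu=1,2.
\]
By Lemma \ref{5.4}, some $z\in\sZ_k(a)$ contains a $1$-large and a $2$-large atom, so it $\beta$-covers both $x$ and $y$. By Lemma \ref{5.3}, $z$ is $N$-linked to both. As $|z|=|x|$, we have $x\approx_Nz$, and therefore $x$ and $y$ are $N$-linked.
\end{proof}

We pass to the global situation. Let $H$ be a $v$-Noetherian weakly Krull monoid, $\mathfrak X(H)$ its set of minimal nonempty prime ideals, and $\mathcal C_v(H)$ its $v$-class group. We use the standard local decomposition of its monoid of $v$-invertible $v$-ideals (see \cite[Section 5, in particular Theorem 5.5]{GKR15}). If $\mathfrak f=(H:\widehat H)\ne\emptyset$, then only finitely many $\fp_1,\ldots,\fp_n\in\mathfrak X(H)$ contain $\mathfrak f$, and
\begin{equation}\label{eq:structure}
\mathcal I_v^*(H)\cong\mathcal F(P)\times(H_{\fp_1})_\red\times\cdots\times(H_{\fp_n})_\red,
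\end{equation}
where $P=\mathfrak X(H)\setminus\{\fp_1,\ldots,\fp_n\}$.

A monoid $S$ is a {\it {\rm C}-monoid} if it is a submonoid of a factorial monoid $F$ such that $S\cap F^\times=S^\times$ and there are only finitely many sets $y^{-1}S\cap F$ with $y\in F\setminus F^\times$.

\begin{theorem}[{\cite[Theorem 5.13]{GR19}}]\label{5.6}
Let $H$ be a $v$-Noetherian weakly Krull monoid whose conductor $\mathfrak f=(H:\widehat H)$ is nonempty. Assume that $H_\fp$ is strongly ring-like of rank at most two whenever $\mathfrak f\subset\fp\in\mathfrak X(H)$.
\begin{enumerate}
\item The monoid $\mathcal I_v^*(H)$ is a {\rm C}-monoid. So is $H$, provided that $\mathcal C_v(H)$ is finite.
\item The Structure Theorems for Sets of Lengths and for Unions hold for $\mathcal I_v^*(H)$.
\item Both $\delta_w(\mathcal I_v^*(H))$ and $\mathsf c_\mon(\mathcal I_v^*(H))$ are finite.
\end{enumerate}
\end{theorem}

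\begin{proof}
By \eqref{eq:structure}, we identify $\mathcal I_v^*(H)$ with $S=\mathcal F(P)\times D_1\times\cdots\times D_n$. Here each $D_\nu\subset F_\nu$ is reduced, has rank at most two, and satisfies Definition \ref{5.1} with some constant $\alpha_\nu$.

1. The monoid $F=\mathcal F(P)\times F_1\times\cdots\times F_n$ is factorial with finite unit group. By (R1), $S\cap F^\times=\{1\}$ and $\mathsf q(S)=\mathsf q(F)$. Let the {\it type} of $y\in F$ consist of its component in $F^\times$ and the numbers $\min\{\sv_p(y),\alpha_\nu\}$, where $\nu\in[1,n]$, $p$ runs through the chosen primes of $F_\nu$, and $\sv_p$ is the exponent of $p$. There are finitely many types, and by (R2) the set $y^{-1}S\cap F$ depends only on the type of $y$. So $S$ is a C-monoid.

Let $\mathcal C_v(H)$ be finite. We identify $H_\red$ with the monoid of principal ideals, which is the kernel of the class map $S\to\mathcal C_v(H)$. This map extends to $\mathsf q(F)$, and $y^{-1}H_\red\cap F$ depends only on the type and the class of $y$. So $H_\red$ is a C-monoid. To restore the units (compare \cite[Theorem 2.9.10]{GHK06}), recall that $\operatorname{Ext}^2$ vanishes for abelian groups. Hence the extension $\mathsf q(H)$ of $\mathsf q(H_\red)$ by $H^\times$ is the restriction of an abelian extension $\Gamma$ of $\mathsf q(F)$ by $H^\times$. The preimage $F'$ of $F$ in $\Gamma$ is factorial, and the preimage of $H_\red$ is $H$. Thus both defining conditions lift from $H_\red\subset F$ to $H\subset F'$.

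2. and 3. The factor $\mathcal F(P)$ satisfies (L) and (P) trivially, and each $D_\nu$ does by Proposition \ref{5.5}. So $S$ satisfies (L) and (P) by Proposition \ref{3.6}. Lemma \ref{3.5} now yields assertion 3, the Structure Theorem for Sets of Lengths, and the finiteness of $\Delta(S)$.

It remains to consider unions. If all $D_\nu$ have rank one, then $D_1\times\cdots\times D_n$ has finitely many atoms, and Theorem \ref{3.3} applies. Otherwise $\rho_k(S)\ge\rho_k(D_\nu)=\infty$ for some $\nu$ and $k$, and Lemma \ref{3.2} applies.
\end{proof}

\end{document}
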